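\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\lang}{\mathsf{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{From LTL and Limit-Deterministic B\"uchi Automata to Parity Automata by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Synthesis from linear temporal logic (LTL) usually begins by turning the specification into a deterministic parity automaton (DPA). Esparza, K\v{r}et\'insk\'y, Raskin and Sickert showed that the optimal, doubly exponential size can be reached without Safra's construction. Their proof passes through limit-deterministic B\"uchi automata (LDBA) and prunes the result by means of language inclusions. We give a short direct proof. Among the labellings of a word that obey the expansion laws of LTL, the correct one is lexicographically least at almost all positions, and a deterministic automaton can find it by counting. For a formula with $n$ subformulas this yields a DPA with at most $2^{n4^n}$ states. The same way of counting also gives their single exponential translation from LDBA to DPA.
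\end{abstract}

\section{Introduction}

The classical way to obtain a deterministic parity automaton (DPA) for an LTL formula has two steps. The formula is translated into a B\"uchi automaton, for instance by the tableau of Wolper, Vardi and Sistla \cite{WVS83}, and this automaton is determinized by the method of Safra and Piterman \cite{Saf88,Pit07}. The second step is notoriously intricate, and much work has gone into avoiding it.

Esparza, K\v{r}et\'insk\'y, Raskin and Sickert \cite{EKRS17,EKRS22} avoid it by means of limit-deterministic B\"uchi automata (LDBA). They first translate an LDBA with $n$ states into a DPA with $2^{\bigO(n\log n)}$ states and $\bigO(n)$ colors. They then combine this with the LTL$\to$LDBA translation of \cite{SEJK16}, and remove one exponential from the combination, to reach their main theorem: a ``Safraless'' translation of formulas of size $n$ into DPA with $2^{2^{\bigO(n)}}$ states. Lidell and Piterman have recently extended this route to past operators \cite{LP26}. Another line of work first decomposes the formula into simple ones, using the Master Theorem of \cite{EKS18} or the normal form of \cite{SE20}, and converts the acceptance condition to parity at the end \cite{KMWW17,KMP26}.

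In this paper we prove the main theorem of \cite{EKRS17} directly from the semantics of LTL. A word has only finitely many labellings by truth values that obey the expansion laws, say $m$. The correct one is usually singled out by a fairness condition. We observe that no such condition is needed, because the correct labelling is \emph{lexicographically least at almost all positions}. An automaton that knew $m$ could therefore pick a position, read on until only $m$ candidate labels for that position remain, and take the least. Our automaton does this repeatedly for every possible value of $m$, and the parity condition selects the right value. We also reprove the LDBA$\to$DPA theorem by counting, so that both translations of \cite{EKRS17} are covered. The only outside result that the proofs use is K\"onig's lemma.

Several ingredients come from earlier work. Our labellings are the runs of the standard tableau, which is known to be backward deterministic \cite{CM03,PW17}. Morgenstern and Schneider \cite{MS08,MS10} already used this property to determinize the tableau without Safra trees, and theirs is the closest earlier translation. The idea of running one component for each possible number of infinite branches is taken from the modular B\"uchi determinization of Fisman and Lustig \cite{FL15}, which builds on \cite{KW08}. Cutting a word where the image of a product of maps becomes small is in the spirit of algebraic proofs of McNaughton's theorem \cite{Col11}. Finally, the two facts about least fixed points behind Lemma~\ref{lem:least} are familiar, and both occur in a uniqueness argument of Preugschat and Wilke \cite{PW17}. To our knowledge, what is new is their lexicographic consequence and its use to dispense with the acceptance condition of the tableau.

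\paragraph{{\bf Structure of the paper}}
Section~2 fixes notation. Section~3 treats LDBA. Section~4 proves the main theorem, and can be read without Section~3. Section~5 compares the proof with earlier ones, and Section~6 concludes.

\section{Preliminaries}

Words are infinite sequences $w=w(0)w(1)\cdots$ over a finite alphabet. ``Almost all'' means all but finitely many. As in \cite{EKRS17}, acceptance is defined on transitions.

\paragraph{{\bf B\"uchi automata}}
A B\"uchi automaton $A=(Q,q_0,\Sigma,\delta,\alpha)$ has transitions $\delta\subseteq Q\times\Sigma\times Q$ and accepting transitions $\alpha\subseteq\delta$. Its language $\lang(A)$ consists of the words on which some run from $q_0$ takes infinitely many accepting transitions. We write $\delta(S,a)$ for the set of $a$-successors of the states in $S$. The automaton is an \emph{LDBA} if there is a set $D\subseteq Q$ such that $\alpha\subseteq D\times\Sigma\times D$, and each state of $D$ has exactly one successor for each letter, which again lies in $D$.

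\paragraph{{\bf Parity automata}}
A \emph{DPA} has one initial state and exactly one transition for each state and letter. Each transition carries a positive integer, its \emph{color}. A word is accepted if the least color seen infinitely often on its run is even. For $j\geq1$, \emph{step $j$} of the run is the transition that reads $w(j-1)$.

\paragraph{{\bf Linear temporal logic}}
Formulas over a finite set $Ap$ of propositions are given by
\[
\varphi ::= \true \mid p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \X\varphi \mid \varphi\U\varphi \qquad (p\in Ap)
\]
and are evaluated at positions of words over $2^{Ap}$. At position $i$, the formula $p$ holds if $p\in w(i)$, and $\X\psi$ holds if $\psi$ holds at $i+1$. The formula $\psi\U\chi$ holds at $i$ if, for some $j\geq i$, $\chi$ holds at $j$ and $\psi$ holds at $i,\dots,j-1$. We write $w\models\varphi$ if $\varphi$ holds at position $0$. The size of a formula is its number of distinct subformulas. The other usual operators, such as $\vee$, $\F\psi=\true\U\psi$ and $\G\psi=\neg\F\neg\psi$, are abbreviations, and expanding them increases the size by at most a constant factor.

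\section{From LDBA to DPA}

\subsection{Construction of the DPA}

Let $A$ be an LDBA with $n$ states, and let $d=|D|$. We define a DPA $B$ that runs the subset construction together with $d+1$ \emph{registers}. Each register follows a set of runs inside $D$, and register $k$ is reset when at most $k$ of them are still distinct.

\paragraph{{\bf States and initial state}}
The states are the tuples $(S,R_0,\dots,R_d)$ with $S\subseteq Q$ and $R_0\subseteq\dots\subseteq R_d\subseteq S\cap D$. The initial state is $(\{q_0\},\emptyset,\dots,\emptyset)$.

\paragraph{{\bf Transition function}}
On a letter $a$, put $S'=\delta(S,a)$ and $T_\ell=\delta(R_\ell,a)$ for all $\ell$. The \emph{level} of the transition is the least $k$ with $|T_k|\leq k$. It exists because $|T_d|\leq d$. The successor state is
\[
(S',\;T_0,\dots,T_{k-1},\;S'\cap D,\dots,S'\cap D),
\]
and we say that registers $k,\dots,d$ are \emph{reset}. The registers are again nested.

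\paragraph{{\bf Coloring}}
Register $\ell$ is \emph{green} in this transition if an accepting $a$-transition of $A$ starts in $R_\ell$. If some register below the level $k$ is green, the color is $2\ell+2$, where $\ell$ is the least such register. Otherwise it is $2k+1$.

\begin{theorem}\label{thm:ldba}
The automata $A$ and $B$ accept the same words.
\end{theorem}

\begin{proof}
Fix a word, and let $m$ be the least level that occurs infinitely often on it. We consider only the steps after the last one of level below $m$. In these steps no register below $m$ is reset, and every odd color is at least $2m+1$. Moreover, every step of level $m$ has color at most $2m+1$. Hence $B$ accepts iff infinitely many steps have color at most $2m$. Since the registers are nested, this means that
\[
m\geq1 \text{ and register $m-1$ is green infinitely often.} \tag{$*$}
\]

Suppose that $(*)$ holds. Register $m-1$ contains only states that $A$ can reach on the prefix read so far. As it is no longer reset, it follows finitely many deterministic runs of $A$. One of them takes infinitely many accepting transitions.

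Conversely, suppose that $A$ has an accepting run. Take a step of level $m$ after this run has entered $D$. The reset puts the run into register $m$, where it stays until the next step of level $m$. In that step $T_m$ contains the next state of the run and $|T_m|\leq m$, so $m\geq1$. We also have $T_{m-1}\subseteq T_m$ and, by the definition of the level, $|T_{m-1}|\geq m$. Thus $T_{m-1}=T_m$. So the run enters register $m-1$, which it never leaves, and $(*)$ holds.\qed
\end{proof}

\subsection{Complexity Analysis}

A state of $B$ is determined by recording, for each $q\in Q$, either that $q\notin S$, or that $q\in S\setminus R_d$, or the first register that contains $q$. So $B$ has at most $(d+3)^n=2^{\bigO(n\log n)}$ states, and its colors lie in $\{1,\dots,2d+1\}$. These are the asymptotic bounds of \cite{EKRS17}, where a matching lower bound on the number of states is derived from \cite{Lod99}.

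\section{From LTL to Parity in $2^{2^{\bigO(n)}}$}

Fix a formula $\varphi$ of size $n$. We first prove two lemmas on the labellings of a word, and then turn them into an automaton.

\subsection{Labellings and Their Order}

\paragraph{{\bf Vectors}}
List the subformulas of $\varphi$ so that each comes after its own proper subformulas. A \emph{vector} assigns $0$ or $1$ to each of them. Let $V$ be the set of vectors, and $N=|V|=2^n$. We order $V$ lexicographically: $u<v$ if $u$ has value $0$ and $v$ has value $1$ at the first subformula on which they differ.

For each letter $a$, the expansion laws define a map $f_a\colon V\to V$ that computes the truth values at a position from those at the next position. The vector $u=f_a(v)$ is given inductively by
\[
\begin{array}{l@{\qquad}l}
u(\true)=1, & u(p)=1 \text{ iff } p\in a,\\[2pt]
u(\neg\psi)=1-u(\psi), & u(\psi\wedge\chi)=u(\psi)\wedge u(\chi),\\[2pt]
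u(\X\psi)=v(\psi), & u(\psi\U\chi)=u(\chi)\vee\big(u(\psi)\wedge v(\psi\U\chi)\big).
\end{array}
\]

\paragraph{{\bf Labellings}}
Fix a word $w$. A \emph{labelling} of $w$ is a sequence $s=s_0s_1\cdots$ of vectors such that
\begin{equation}\label{eq:lab}
s_i=f_{w(i)}(s_{i+1})
\end{equation}
for all $i$. For $i\leq j$ put $f_{i,j}=f_{w(i)}\circ\dots\circ f_{w(j-1)}$, so that $s_i=f_{i,j}(s_j)$. Let $t_i$ be the vector of the actual truth values at position $i$. By the semantics of LTL, $t$ is a labelling. We call it the \emph{true} one.

\begin{lemma}\label{lem:least}
If $s\neq t$ is a labelling, then $t_i<s_i$ for almost all $i$.
\end{lemma}

\begin{proof}
Let $\theta$ be the first subformula on which $s$ and $t$ differ at some position. The values of a formula that is not an until are determined by $w$ and the values of its proper subformulas, so $\theta=\psi\U\chi$. As $s$ and $t$ agree everywhere on $\psi$ and $\chi$, both $x_i=s_i(\theta)$ and $x_i=t_i(\theta)$ satisfy
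\[
x_i=t_i(\chi)\vee\big(t_i(\psi)\wedge x_{i+1}\big).
\]
This has two consequences. First, if $s$ and $t$ agree on $\theta$ at $i+1$, then they also agree at $i$. So they differ on $\theta$ at almost all positions. Second, $t_i(\theta)=1$ implies $s_i(\theta)=1$: take $j\geq i$ such that $\chi$ holds at $j$ and $\psi$ holds at $i,\dots,j-1$, and apply the recurrence at $j,j-1,\dots,i$. Hence $t_i(\theta)=0$ and $s_i(\theta)=1$ for almost all $i$, while $s_i$ and $t_i$ agree on all earlier subformulas.\qed
\end{proof}

\paragraph{{\bf Counting labellings}}
By \eqref{eq:lab}, two labellings that agree at a position agree at all earlier ones. So distinct labellings differ at almost all positions, and there cannot be $N+1$ of them. Let $m$ be their number, so that $1\leq m\leq N$. The next lemma finds $m$ and $t$ in the sets $f_{i,j}(V)$, which depend only on finite factors of $w$.

\begin{lemma}\label{lem:count}
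\begin{enumerate}
\item[(a)] For every $i$, we have $|f_{i,j}(V)|\leq m$ for almost all $j$.
\item[(b)] For almost all $i$ and all $j\geq i$, we have $|f_{i,j}(V)|\geq m$, and if equality holds then $\min f_{i,j}(V)=t_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_i=\{s_i\mid s\text{ is a labelling}\}$.

(a) The finite sets $f_{i,j}(V)$ decrease as $j$ grows, so they eventually equal their intersection. A vector in the intersection starts arbitrarily long sequences $s_i\cdots s_j$ that satisfy \eqref{eq:lab}. By K\"onig's lemma it starts an infinite one, which \eqref{eq:lab} extends back to position $0$. So the vector lies in $L_i$, and $|L_i|\leq m$.

(b) For almost all $i$ the $m$ labellings are pairwise different at $i$, so $|L_i|=m$, and $\min L_i=t_i$ by Lemma~\ref{lem:least}. The claim follows because $L_i\subseteq f_{i,j}(V)$.\qed
\end{proof}

\subsection{Construction of the DPA}

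The DPA $B_\varphi$ has registers $0,\dots,N$. Each stores the map $f_{i,j}$ of the factor read since its last reset, and register $k$ is reset when the image of this map has at most $k$ elements.

\paragraph{{\bf States and initial state}}
The states are the tuples $(h_0,\dots,h_N)$ of maps $V\to V$ with $h_N=\id$. The initial state is $(\id,\dots,\id)$.

\paragraph{{\bf Transition function}}
On a letter $a$, put $g_k=h_k\circ f_a$ for all $k$. If $|g_k(V)|\leq k$, then register $k$ is \emph{reset} to $\id$. Otherwise its new value is $g_k$. Note that register $0$ is never reset and register $N$ always is.

\paragraph{{\bf Coloring}}
Let $k$ be the least register that is reset, and let $v\in V$ minimize $g_k(v)$, with ties broken in any fixed way. The color is $2k$ if the vector $g_0(v)$ assigns $1$ to $\varphi$, and $2k-1$ otherwise.

\begin{example}
Let $\varphi=\F\neg\F p$, which says that $p$ holds only finitely often. Here $f_a(v)$ depends only on $x=v(\F p)$ and $y=v(\varphi)$. Within $f_a(V)$ these two bits determine the vectors and their order, so we write vectors as $xy$. Then $f_{\{p\}}$ maps $xy$ to $1y$, and $f_\emptyset$ maps $0y$ to $01$ and fixes $10$ and $11$.

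The word $\{p\}\emptyset^\omega$ has three labellings: the true one $11\,(01)^\omega$, and $(10)^\omega$ and $(11)^\omega$. The true one is least everywhere except at position $0$.

On any word, the image of a nonempty factor is $\{10,11\}$ if the factor contains $\{p\}$, and $\{01,10,11\}$ otherwise. So the least register reset is $2$ on the letter $\{p\}$, and $3$ on the letter $\emptyset$. In the first case the minimum is $10$, which both maps fix, and the color is $3$. In the second it is $01$, both maps preserve $y=1$, and the color is $6$. Thus $B_\varphi$ accepts iff $\{p\}$ occurs finitely often.
\end{example}

\begin{theorem}\label{thm:ltl}
For every LTL formula $\varphi$ of size $n$, the DPA $B_\varphi$ accepts exactly the words that satisfy $\varphi$. It has $2^{n4^n}=2^{2^{\bigO(n)}}$ states and at most $2^{n+1}$ colors.
\end{theorem}

\begin{proof}
There are $(N^N)^N=2^{n4^n}$ states, and the colors lie in $\{1,\dots,2N\}$.

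Fix a word $w$ with $m$ labellings. In step $j$ we have $g_k=f_{i,j}$, where $i$ is the last earlier step in which register $k$ was reset, or $0$ if there is none. In particular, $g_0=f_{0,j}$.

By Lemma~\ref{lem:count}(b), a register $k<m$ that is reset late enough is never reset again. By Lemma~\ref{lem:count}(a), register $m$ is reset infinitely often. So $m$ is the least register that is reset infinitely often.

Consider a late step $j$ in which register $m$ is reset. No lower register is reset in this step. The previous reset of register $m$, in step $i$, is also late, so Lemma~\ref{lem:count}(b) applies to $g_m=f_{i,j}$. The vector $v$ chosen by the coloring therefore satisfies $f_{i,j}(v)=t_i$, and
\[
g_0(v)=f_{0,i}\big(f_{i,j}(v)\big)=f_{0,i}(t_i)=t_0 .
\]
Hence the color of this step is $2m$ if $w\models\varphi$, and $2m-1$ otherwise. All other late steps have color at least $2m+1$. So the least color seen infinitely often is even iff $w\models\varphi$.\qed
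\end{proof}

\subsection{Complexity Analysis}

A state of $B_\varphi$ consists of $N+1$ tables with $N$ entries each. From a state and a letter, the successor and the color can be computed in time polynomial in $N$. So the automaton can be built on the fly, and in doubly exponential time as a whole. As in \cite{EKRS17}, its size matches the $2^{2^{\Omega(n)}}$ lower bound of \cite{KR10}.

\section{Comparison with Earlier Proofs}

The proof of Theorem~\ref{thm:ltl} consists of two lemmas and the verification of one automaton. We list what the other proofs known to us have to establish.

\medskip\noindent\textbf{Through LDBA} \cite{EKRS17,EKRS22,LP26}. One needs a correct LTL$\to$LDBA translation, a description of the language of each of its states, and the LDBA$\to$DPA translation. To avoid a third exponential, one must also show that redundant runs can be pruned and bound the number that remain. None of these steps occurs in Section~4.

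\medskip\noindent\textbf{Through decomposition} \cite{EKS18,SE20,KMP26}. One needs the Master Theorem or the normalization theorem, automata for the resulting fragments, and a conversion of the acceptance condition of their product. We never rewrite the formula, and the parity condition is obtained directly.

\medskip\noindent\textbf{Through the tableau} \cite{Pit07,MS08,FL15}. One equips the tableau with a fairness condition for each until, proves it correct, and applies a determinization procedure that has to monitor B\"uchi acceptance along every surviving run. Lemma~\ref{lem:least} takes the place of the correctness proof and at the same time removes the need for monitoring. All that remains of determinization is to compose maps and count their images.

\medskip
For Theorem~\ref{thm:ldba} the gain is more modest. The construction of \cite{EKRS17}, which orders the states of $D$ by the age of their runs, is already simple. Ours replaces the order by a count and needs no run DAG, at the price of a factor $2^{\bigO(d)}$ in the bound on the number of states.

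\section{Conclusion}

The true labelling of a word is eventually the least one, and this fact together with a counting argument gives an asymptotically optimal, Safraless translation from LTL to DPA. Our aim was a short proof. We have not optimized the constant in the inner exponent or implemented the construction, and we make no claim that it competes in practice with the tool of \cite{EKRS17}. It would be interesting to know how far the registers can be compressed on formulas that arise in synthesis.

\end{document}
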